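\documentclass[aps,11pt,nofootinbib,preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\begin{center}
{\bf\Large Entropy of loop black holes at finite Chern--Simons level\\ and to all orders in the area}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{ABSTRACT}
\bigskip

We determine the entropy of a quantum isolated horizon as a function of its area $A$ and its number of punctures $N$, using the exact LQG area spectrum and with proved error bounds. In the grand canonical area ensemble we find a single formula for the $U(1)$ and $SU(2)$ counting schemes. It is accurate to $O(1/N)$ at any chemical potential, uniformly in the Chern--Simons level $k$. If $k$ grows like $N^\kappa$, the coefficient of $\ln N$ is $\max(\frac12,1-\kappa)$ for $U(1)$ and $\max(0,1-3\kappa)$ for $SU(2)$. The $SU(2)$ logarithm is absent for $N\ll k^3$ because the ensemble then concentrates on horizons with a bounded number of punctures. In the microcanonical ensemble we prove that the exact constrained count has an asymptotic expansion to all orders in $1/A$, free of oscillating terms. The steps of the entropy lie beyond all orders, and we compute their size: the entropy of the most degenerate area eigenvalues falls short of the Bekenstein--Hawking value by $(\ln A)^2/(4\pi\gamma)$, to leading order.

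\newpage

\section{Introduction}

In loop quantum gravity (LQG) a black hole in equilibrium is represented by an isolated horizon carrying a Chern--Simons theory of level $k$ \cite{ABK}. The spin network edges that end on the horizon supply its area and act as sources for that theory, so the entropy is found by counting labelled punctures subject to a global constraint. In the schemes of Domagala and Lewandowski (DL) \cite{DL} and of Ghosh and Mitra (GM) \cite{GM} this is the $U(1)$ projection constraint. In the scheme of Engle, Noui and Perez (ENP) \cite{ENP} it is an $SU(2)$ singlet condition. Each gives the Bekenstein--Hawking (BH) law for a suitable Barbero--Immirzi parameter $\gamma$. The microcanonical correction is $-\frac12\ln A$ for $U(1)$ \cite{Meissner,GM} and $-\frac32\ln A$ for $SU(2)$ \cite{KM,ENP}.

The corrections change when the area \cite{Krasnov} and the number of punctures \cite{GP} may fluctuate. At zero chemical potential Barbero and Villase\~nor \cite{BV11} found $+\frac12\ln A$ for DL and no logarithm for ENP, and they computed the constant terms. Lochan and Vaz \cite{LV} allowed a general chemical potential. From a Gaussian approximation to the GM partition function they obtained
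\beq
S(A,N)\approx N s(a)+\tfrac12\ln N,\qquad a=A/N,
\label{LV}
\eeq
where $s(a)$ is the entropy per puncture. They had no estimate of the error, and their method did not apply to ENP. Both papers set $k=\infty$ from the start. Finite levels have been studied in the microcanonical ensemble \cite{ENPP,MM}, where Mitra \cite{Mitra} and Ghosh and Mitra \cite{GM12} found that the logarithm disappears at fixed $k$. The grand canonical gases of \cite{GNP} have indistinguishable punctures with a holographic degeneracy, and are different models from those considered here.

One motive for these ensembles is that the microcanonical entropy is a staircase \cite{CDF}, whose asymptotics are delicate. Inverse-area corrections are available when all spins are equal \cite{KM}. With the full spectrum, however, the real parts of the poles of the Laplace transform accumulate at that of the leading pole \cite{BV09}. A statistical analysis of the degeneracy peaks indicates that the staircase fades \cite{BVstat}. Cao and Barrau \cite{CB} proved this at leading order for a smoothed count without the constraint. They left open the size of the error, the weakening of the smoothing, and the inclusion of the constraint.

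In Section II we extract the singular part of the grand partition function exactly, at finite level and in all three schemes. Section III turns this into our main result, Eq.~\eqref{main}, which replaces \eqref{LV} by a formula whose error is $O(1/N)$ uniformly in $k$. In Section IV we show that the logarithmic correction crosses over at $N\sim k^2$ for $U(1)$ but only at $N\sim k^3$ for $SU(2)$, explain the missing ENP logarithm, and expand to all orders for $k\propto A$. Section V settles the three questions of \cite{CB} by expanding the sharp, constrained count to all orders. Section VI gives the size of the remaining steps. We check the grand canonical formulae on the equispaced spectrum in Section VII and conclude in Section VIII.

\section{The Grand Canonical Ensemble}

We measure area in units of $4\pi\gamma l_p^2$, so that a puncture of spin $j=l/2$ carries $a_l=\sqrt{l(l+2)}$. The punctures are distinguishable. Let $\chi_l(\theta)=\sum_m e^{2im\theta}$, summed over the allowed projections. This is $\sin((l+1)\theta)/\sin\theta$ for GM and ENP, and $2\cos l\theta$ for DL.

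At level $k$ the $U(1)$ constraint is $\sum_i 2m_i\equiv0 \pmod k$. As in \cite{GM12}, we put no cutoff on the spins in this case. For $SU(2)$ the spins obey $l\le k$ and the multiplicity is given by the Verlinde formula \cite{ENPP}. In both cases the number of states with spins $l_1,\dots,l_n$ is $\langle J\prod_i\chi_{l_i}\rangle$, where
\beq
\langle f\rangle=\frac1{2K}\sum_{r=0}^{2K-1}f\Big(\frac{\pi r}{K}\Big),\qquad
\begin{array}{llll}
U(1): & J=1, & K=k/2, & \theta_*=0,\\
SU(2):\ & J=2\sin^2\theta,\ & K=k+2,\ & \theta_*=\pi/K.
\end{array}
\eeq
Here $\theta_*$ is the smallest grid angle at which $J\neq0$. For $k=\infty$ the average is $\int d\theta/2\pi$ and $\theta_*=0$. With fugacity $\lambda=e^\alpha$, and with the empty horizon included as in \cite{BV11,LV},
\beq
\Xi(\sigma,\alpha)=\sum_{n\ge0}\lambda^n\langle Jz^n\rangle=\Big\langle\frac{J(\theta)}{1-\lambda z(\sigma,\theta)}\Big\rangle,\qquad
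z(\sigma,\theta)=\sum_l e^{-\sigma a_l}\chi_l(\theta).
\label{Xi}
\eeq
The entropy $S(A,N)$ at mean area $A$ and mean puncture number $N$ is the stationary value of
\beq
F=\ln\Xi+\sigma A-\alpha N .
\eeq
Since $F$ is strictly convex in $(\sigma,\alpha)$, it has at most one stationary point.

Throughout, $a=A/N$ ranges over an arbitrary compact interval $I\subset(\sqrt3,\infty)$. For $U(1)$ we allow all $1\le k\le\infty$, and for $SU(2)$ all $k_0\le k\le\infty$, where $k_0$ depends only on $I$. Error terms are uniform in $a$ and $k$ unless a scaling of $k$ is specified. The symbols $c_1,C_1$ denote positive constants that may change from line to line.

Each $\chi_l$ is a polynomial in $x=\cos\theta$, and $|\chi_l|\le(l+1)e^{l|{\rm Im}\,\theta|}$ while $a_l>l$. Hence $z$ is holomorphic for $\sigma$ near any compact subset of $(0,\infty)$ and $x$ near $[-1,1]$, with bounds independent of $k$. We trade the fugacity for a small real variable $w=\eta^2$ through
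\beq
\lambda\, z(\sigma,i\eta)=1,\qquad h(\sigma,w)=\ln z(\sigma,i\eta),\qquad x_0=\cosh\eta .
\eeq
The divided difference
\beq
Q=\frac{z(\sigma,i\eta)-z(\sigma,\theta)}{x_0-x}
\eeq
is holomorphic in $(\sigma,w,x)$. At $w=0$ and real $\sigma,\theta$, every spin contributes a non-negative amount to $Q$, and $l=1$ contributes $2e^{-\sqrt3\sigma}$. So $Q$ is bounded away from zero on a complex neighbourhood that does not depend on $k$. The same is then true of $h_w=\partial h/\partial w$, and the change of variable is regular.

The series in \eqref{Xi} converges when $w$ is small and
\beq
y=w+\theta_*^2>0 .
\eeq
Indeed $x<x_0$ wherever $J\ne0$ on the grid, so $Q>0$ gives $\lambda z<1$. Also $\lambda z>-1$, because the terms $l=1,2$ alone keep $z(\sigma,0)+z(\sigma,\theta)$ away from zero.

The function averaged in \eqref{Xi} is $U(x)/(x_0-x)$, where $U=Jz(\sigma,i\eta)/Q$ is holomorphic. We split it as
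\beq
\frac{U(x_0)}{x_0-x}+H,\qquad H=\frac{U(x)-U(x_0)}{x_0-x},\qquad U(x_0)=\frac{J(i\eta)\sinh\eta}{2\eta\, h_w}.
\eeq
For $\eta>0$ we have $\sinh\eta/(\cosh\eta-\cos\theta)=\sum_n e^{-|n|\eta+in\theta}$. The average keeps only the multiples of $2K$, whose sum is $\coth K\eta$. This gives the exact identity
\beq
\Xi=B(\sigma,w)+C(\sigma,w)\,g(y),\qquad B=\langle H\rangle,
\label{exact}
\eeq
with
\beq
\begin{array}{lll}
U(1): & C=\dfrac1{2h_w}, & g=\dfrac{\coth K\eta}{\eta},\\[3mm]
SU(2):\ & C=\dfrac{\sinh^2\eta}{\eta^2h_w},\quad & g=-\eta\coth K\eta .
\end{array}
\eeq
For $SU(2)$ it extends to $-\theta_*^2<w\le0$ by analytic continuation. For $k=\infty$ one reads $\coth K\eta=1$. The functions $B$ and $C$ are holomorphic and bounded uniformly in $k$. Moreover $h$, $B$ and $C$ differ from their $k=\infty$ limits by $O(e^{-c_1k})$, because the spin sum and the Fourier series of $H$ converge exponentially.

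\section{Entropy at Finite Level}

Define
\beq
\phi(\sigma)=a\sigma+\ln z(\sigma,\theta_*),\qquad s_k(a)=\min_\sigma\phi=\phi(\sigma_a),\qquad u=\phi''(\sigma_a).
\eeq
At $k=\infty$ we write $s(a)$ for $s_k(a)$ and $z(\sigma)$ for $z(\sigma,0)$. For $U(1)$, $s_k=s$ at every level. The function $\ln z(\sigma)$ has positive second derivative, and $-\partial_\sigma\ln z$ decreases from $\infty$ to $\sqrt3$. So $\sigma_a$ exists, stays in a compact subset of $(0,\infty)$, and has $u\ge c_1$. These properties persist for $SU(2)$ with $k\ge k_0$.

Let $v$, $b$ and $c$ be the values of $2h_w$, $B$ and $C$ at $\sigma=\sigma_a$, $y=0$. Thus $c=1/v$ for $U(1)$ and $c=2\sin^2\theta_*/(v\theta_*^2)$ for $SU(2)$. At $k=\infty$, $v$ is the mean of $(2m)^2$ for a single puncture, and with $\hat z=z(\sigma_a,\theta)/z(\sigma_a)$,
\beq
b_{U(1)}=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\Big[\frac1{1-\hat z}-\frac1{v(1-\cos\theta)}\Big],\qquad
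b_{SU(2)}=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{2\sin^2\theta}{1-\hat z}\ \ge\ \frac12 .
\label{b}
\eeq
For $SU(2)$ at finite level, $\sigma_a,u,v,b$ differ from their limits by $O(k^{-2})$, and $s_k=s-\pi^2v/(2K^2)+O(k^{-4})$.

We compare $\Xi$ with the elementary function
\beq
X(y)=b+c\,g(y)
\eeq
on a rectangle $|\delta|\le\delta_0$, $0<y\le y_0$, where $\delta=\sigma-\sigma_a$ and $\delta_0,y_0$ are small constants. We need the bounds
\beq
1+|g|\le C_1X,\qquad 0\le-yX'(y)\le2X .
\label{Xb}
\eeq
Both come from the expansion $\eta^{-1}\coth K\eta=K^{-1}\sum_{n\in\mathbb Z}(w+\pi^2n^2/K^2)^{-1}$. For $U(1)$ it shows that $0\le-yg'\le g$. Since $g\ge y^{-1/2}$, we have $X\ge cg/2$ for small $y_0$, and \eqref{Xb} follows.

For $SU(2)$ the same expansion gives
\beq
g=\frac{2\theta_*^2}{Ky}-R(y),\qquad R=\frac3K+\frac2K\sum_{n\ge2}\frac{w}{w+n^2\theta_*^2},
\label{R}
\eeq
with $R=\sqrt y$ if $k=\infty$. The function $R$ is increasing and concave, and $R(0)=3/(2K)$, so $0\le yR'\le R$. Comparing the sum with an integral gives $R\le3/K+\sqrt y$. For large $k_0$ and small $y_0$ we therefore have $2cR\le b$. Then $X\ge b/2+2c\theta_*^2/(Ky)\ge-yX'$, which proves \eqref{Xb} in this case too.

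By \eqref{exact} and the first bound in \eqref{Xb}, $\ln\Xi=\ln X+O(|\delta|+y)$. Put $t=vNy/2$ and $M(t)=t+\ln X(2t/vN)$. Since $\alpha=-h$, Taylor's theorem gives
\beq
F=N\phi(\sigma)+M(t)+O\big((|\delta|+y)(1+t)\big),\qquad \phi(\sigma)\ge s_k(a)+c_1\delta^2 .
\label{F}
\eeq
The second bound in \eqref{Xb} says that $M'\ge1-2/t$. Hence the infimum $M_0$ of $M$ is its infimum over $0<t\le2$, and $M\ge M_0+t/4$ for $t\ge8$. If $\delta_0$ and $y_0$ are small, the error in \eqref{F} is at most $t/8$ for $t\ge8$. Consequently
\beq
F-Ns_k-M_0\ \ge\ c_1N\delta^2+
\begin{cases}
t/8, & t\ge8,\\
M(t)-M_0-C_1(|\delta|+1/N), & t\le8 .
\end{cases}
\label{lower}
\eeq
The right side is at least $-O(1/N)$. On the other hand, \eqref{F} at $\delta=0$, $t\le2$ shows that the infimum of the left side is at most $O(1/N)$.

This infimum is attained inside the rectangle. On the sides $|\delta|=\delta_0$ and $y=y_0$, the bound \eqref{lower} is of order $N$. As $y\to0$, $F\to+\infty$, except for $SU(2)$ at $k=\infty$, where $F$ stays continuous and $\partial_yF\to-\infty$. The minimizer is therefore the stationary point of $F$. By \eqref{lower} it satisfies
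\beq
\delta=O(1/N),\qquad t\le8,\qquad M(t)-M_0=O(1/N).
\label{loc}
\eeq
We have proved our main result. {\it In the GM, DL and ENP schemes, as $N\to\infty$,}
\beq
\boxed{\ S(A,N)=Ns_k(a)+\min_{0<t\le2}\Big\{t+\ln\Big[b+c\,g\Big(\frac{2t}{vN}\Big)\Big]\Big\}+O\Big(\frac1N\Big)\ }
\label{main}
\eeq
{\it uniformly for $a\in I$ and for all the levels specified in Section II.}

The chemical potential is $\alpha=-\ln z(\sigma_a,\theta_*)+O(1/N)$, so any fixed value of it is covered by a suitable choice of $I$. The first term of \eqref{main} is the BH entropy when $\gamma=s_k(a)/(\pi a)$.

\section{Projection and Singlet Constraints}

For $U(1)$ and $t\le2$ we have $g\ge c_1\sqrt N$, so dropping $b$ costs $O(N^{-1/2})$. In terms of $\xi=K\eta$, Eq.~\eqref{main} becomes
\beq
S=Ns(a)+\ln\frac k{2v}+\min_{\xi>0}\Big[\frac{2vN}{k^2}\,\xi^2+\ln\frac{\coth\xi}{\xi}\Big]+O(N^{-1/2}).
\label{U1}
\eeq
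The correction to $Ns(a)$ approaches $\frac12\ln(eN/v)$ for $N\ll k^2$ and $\ln(eN/k)$ for $N\gg k^2$. The first limit proves \eqref{LV} and supplies its constant. The second, at $k=1$, is the unconstrained entropy of \cite{LV}. Since $X$ is decreasing, $M_0$ is within $2$ of $\ln X(4/vN)$, so the correction is $\ln(\sqrt N+N/k)+O(1)$ at every level.

For $SU(2)$ and $t\le8$, Eq.~\eqref{R} gives
\beq
X=b\Big(1+\frac\zeta t\Big)\big[1+O(k^{-1}+N^{-1/2})\big],\qquad
\zeta=\frac{2N\sin^2\theta_*}{bK}\simeq\frac{2\pi^2N}{b\,k^3}.
\eeq
The infimum of $t+\ln(1+\zeta/t)$ lies at the root $t=p\in[0,1)$ of $p^2=\zeta(1-p)$. Therefore
\beq
S=Ns_k(a)+\ln b+p-\ln(1-p)+O(k^{-1}+N^{-1/2}),\qquad \frac{p^2}{1-p}=\zeta .
\label{SU2}
\eeq
The correction to $Ns_k(a)$ is now $\ln(1+N/k^3)+O(1)$. If $k$ is of order $N^\kappa$ with $\kappa\ge0$, we conclude that
\beq
S=Ns_k(a)+O(1)+\ln N\times
\begin{cases}
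\max(\frac12,\,1-\kappa) & \text{for GM and DL},\\
\max(0,\,1-3\kappa) & \text{for ENP}.
\end{cases}
\label{coef}
\eeq

The number $p$ is a probability. To see this, let $k,N\to\infty$ at fixed $a$, with $p\to p_\infty\in[0,1]$. By \eqref{loc}, the equilibrium value of $t$ minimizes $t+\ln(1+\zeta/t)$ up to $o(1)$. If $0<p_\infty<1$, strict convexity gives $t\to p_\infty$. If $p_\infty=0$, both non-negative terms tend to zero. If $p_\infty=1$, then $\zeta/t\to\infty$. In every case $b/\Xi\to1-p_\infty$. The probability of finding exactly $n$ punctures therefore has the limit
\beq
\frac{\lambda^n\langle Jz^n\rangle}{\Xi}\ \longrightarrow\ (1-p_\infty)\,\mathcal P_n,\qquad
\mathcal P_n=\frac1b\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,2\sin^2\theta\ \hat z^{\,n}.
\label{Pn}
\eeq
Since $|\hat z|\le1-c_1\theta^2$, we may sum under the integral, and \eqref{b} gives $\sum_n\mathcal P_n=1$.

Thus a weight $1-p_\infty$ remains on horizons with a bounded number of punctures, and only the weight $p_\infty$ moves to large horizons. For $N\ll k^3$, which includes $k=\infty$ and $k\propto A$, the large mean area is produced entirely by rare configurations. This is why ENP has no logarithm. It was suggested in \cite{LV} that each of the two peaks of the integrand might remove $\frac12\ln N$. The actual mechanism is that the singlet fraction $\langle J\hat z^n\rangle$, of order $n^{-3/2}$, is summable in $n$, whereas the $U(1)$ fraction, of order $n^{-1/2}$, is not.

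The standard choice of level is proportional to the area, and for it \eqref{exact} yields all further terms. Let $K=\rho N$ with $0<\rho\le\infty$ fixed. In the rest of this section $\phi,\sigma_a,u,v,b$ and $B$ take their $k=\infty$ values. For $U(1)$ set $\epsilon=N^{-1/2}$ and $\eta=\epsilon\xi$. For $SU(2)$ set $\epsilon=N^{-1}$ and $w=\epsilon^2\xi$, with $\xi>-\pi^2/\rho^2$. Up to terms that are $O(e^{-c_1\sqrt N})$ together with their derivatives, locally uniformly in $\xi$,
\beq
\begin{array}{lll}
U(1): & F=N\phi+\frac12\ln N+G, & G_0=\frac12v\xi^2-\ln(v\xi),\\[1mm]
SU(2):\ & F=N\phi+\ln B(\sigma,0)+\epsilon G,\quad & G_0=\frac12v\xi-\dfrac{2}{vb}\sqrt\xi\,\coth(\rho\sqrt\xi).
\end{array}
\eeq
Here $G(\epsilon,\sigma,\xi)$ is analytic at $\epsilon=0$, and $G_0=G(0,\sigma_a,\xi)$. In both cases $G_0$ has an interior minimum and $G_0''>0$, which for $SU(2)$ follows from \eqref{R}.

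The equations $N^{-1}\partial_\sigma F=0$ and $\partial_\xi G=0$ are analytic in $(\epsilon,\sigma,\xi)$. At $\epsilon=0$ their Jacobian is triangular, with diagonal entries $u$ and $G_0''$. By the implicit function theorem the solution is analytic in $\epsilon$, and the omitted terms move it and the value of $F$ by less than any power of $1/N$. We obtain the complete asymptotic series
\begin{align}
S_{U(1)}&\sim Ns(a)+\frac12\ln\frac{eN}v+b\sqrt{\frac vN}+\sum_{n\ge2}e_n(a)N^{-n/2},\\
S_{SU(2)}&\sim Ns(a)+\ln b+\frac1N\Big[\min_\xi G_0-\frac{(\partial_\sigma\ln B(\sigma_a,0))^2}{2u}\Big]+\sum_{n\ge2}e'_n(a,\rho)N^{-n}.
\end{align}
At $\rho=\infty$ the $SU(2)$ minimum is $-2/(v^3b^2)$. At finite $\rho$ it is strictly smaller, because $\coth>1$ on the positive axis. So replacing $k\propto A$ by $k=\infty$ is harmless to all orders for $U(1)$, but it changes the first area-dependent correction for $SU(2)$.

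\section{The Microcanonical Ensemble}

Let $\Omega(A,N)$ be the exact number of constrained states with $N$ punctures and area at most $A$. We take $k=\infty$. Every level $k\ge A$ gives the same number, since these states have $\sum_il_i<A$. To invert the Laplace transform we must know how close $|z(\sigma+i\tau,\theta)|$ can come to $z(\sigma)$. Polynomial bounds of this kind are known to yield Edgeworth expansions for discrete random variables \cite{AP}. We show that the LQG spectrum obeys such a bound with every positive exponent. The argument combines the Pell equation, introduced into this subject in \cite{Pell}, with the classical norm estimate for algebraic numbers \cite{Cassels}.

Let $\sigma$ lie in a compact subset of $(0,\infty)$, let $\tau$ and $\theta$ be real, and write $z(\sigma+i\tau,\theta)=(1-\Delta)e^{i\varphi}z(\sigma)$ with $0\le\Delta\le1$. Then
\beq
z(\sigma)\,\Delta=\sum_{l,m}e^{-\sigma a_l}\big[1-\cos(2m\theta-\tau a_l-\varphi)\big].
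\label{Delta}
\eeq
Each term is non-negative, and $1-\cos2\pi x\ge8\|x\|^2$, where $\|x\|$ is the distance to the nearest integer. All three schemes contain the terms $2m=\pm l$. Adding their phases removes $\theta$, and subtracting the results for two spins removes $\varphi$. Hence
\beq
\|\tau(a_l-a_{l'})/\pi\|\le C_{ll'}\sqrt\Delta .
\label{pair}
\eeq

Let $P$ be a product of $r\ge1$ distinct odd primes, and let $q$ run over its $2^r$ divisors. The Pell equation $(l+1)^2-2qY^2=1$ has infinitely many positive solutions, each giving $a_l=Y\sqrt{2q}$. Choosing two of them, we get $a_l-a_{l'}=Y_q\sqrt{2q}$ with $Y_q$ a positive integer. Put $T=(\sqrt2\,\tau/\pi)\prod_qY_q$. By \eqref{pair}, the integer $n_q$ nearest to $T\sqrt q$ satisfies
\beq
|n_q-T\sqrt q|\le\min\big(\tfrac12,\ C_1\sqrt\Delta\big),
\label{nq}
\eeq
where the constants now depend on $P$.

Consider the algebraic integer $\Lambda=\sum_qn_q\sqrt{P/q}$. It lies in the field of degree $2^r$ generated by the square roots of the $r$ primes, and its conjugates are obtained by changing the signs of those roots. If each $n_q$ is replaced by $T\sqrt q$, then $\Lambda$ becomes $2^rT\sqrt P$ and each of the other $2^r-1$ signed sums cancels exactly. By \eqref{nq}, those conjugates are $O(\sqrt\Delta)$, while $|\Lambda-2^rT\sqrt P|\le2^{r-1}\sqrt P$. For $|\tau|\ge\pi$ we have $|T|\ge1$, so $\Lambda\ne0$. Its norm is then a non-zero integer, and
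\beq
1\le C_1|\tau|\,\Delta^{(2^r-1)/2}.
\eeq
Since $r$ is arbitrary, for every $\varepsilon>0$ there is a $c_\varepsilon>0$ such that
\beq
|z(\sigma+i\tau,\theta)|\le z(\sigma)\big(1-c_\varepsilon|\tau|^{-\varepsilon}\big)\qquad(|\tau|\ge\pi,\ \theta\in\mathbb R).
\label{Dioph}
\eeq
Furthermore, $\Delta$ vanishes only at $\tau=0$, $\theta\in2\pi\mathbb Z$. Indeed $\Delta=0$ makes both $T$ and $T\sqrt P$ integers, so $\tau=0$, and the terms $l=1,2$ of \eqref{Delta} then force $e^{i\theta}=1$.

Because $\Omega$ is non-decreasing in $A$, it lies between its averages $\Omega_-$ and $\Omega_+$ over $[A-\nu,A]$ and $[A,A+\nu]$. With $\beta=\sigma_a+i\tau$, these are the absolutely convergent integrals
\beq
\Omega_\pm=\pm\int_{-\infty}^\infty\frac{d\tau}{2\pi}\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,J(\theta)\,\frac{e^{\pm\nu\beta}-1}{\nu\beta^2}\,e^{\beta A}z(\beta,\theta)^N .
\eeq
Take $\nu=N^{-E}$, with $E$ fixed and arbitrarily large, and divide by $e^{Ns(a)}$. The fraction in the integrand is both $O(|\beta|^{-1})$ and $O(\nu^{-1}\tau^{-2})$. The range $|\tau|>N^{2E}$ therefore contributes $O(N^{-E})$. By \eqref{Dioph} with $\varepsilon=1/(4E)$, the range $\pi\le|\tau|\le N^{2E}$ contributes $O(e^{-c_1\sqrt N})$. By compactness, the part of $|\tau|\le\pi$ outside a small square $V$ centred at the origin is exponentially small. On $V$ the fraction is $\pm1/\beta+O(N^{-E})$. Both averages thus reduce to the same integral, and
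\beq
e^{-Ns(a)}\,\Omega(A,N)=\int_V\frac{d\tau\,d\theta}{(2\pi)^2}\,\frac{J(\theta)}{\beta}\,e^{N\Psi}+O(N^{-E}),\qquad
\Psi=ia\tau+\ln\frac{z(\beta,\theta)}{z(\sigma_a)} .
\eeq

The phase $\Psi$ is analytic and equals $-\frac12u\tau^2-\frac12v\theta^2$ up to cubic terms, so Laplace's method applies uniformly in $a$. After rescaling $\tau$ and $\theta$ by $N^{-1/2}$, the terms of odd relative order in $N^{-1/2}$ are odd functions and integrate to zero. Let $d=1$ for $U(1)$ and $d=3$ for $SU(2)$. We conclude that, {\it uniformly over all real $A$ with $A/N\in I$,}
\beq
\ln\Omega(A,N)\sim Ns(a)-\frac{d+1}2\ln N+\ln\frac{(2/v)^{(d-1)/2}}{2\pi\sigma_a\sqrt{uv}}+\sum_{n\ge1}\frac{\omega_n(a)}{N^n}.
\label{micro}
\eeq
The $\omega_n$ are smooth, and stopping after the term $N^{-n}$ leaves an error $O(N^{-n-1})$.

We can now release the number of punctures. Fix $\lambda>0$ and let $\Omega_\lambda(A)=\sum_N\lambda^N\Omega(A,N)$, so that $\ln\Omega_1$ is the usual counting entropy. Define $\sigma_0$ by $\lambda z(\sigma_0)=1$, and let $a_0=-\partial_\sigma\ln z(\sigma_0)$. For every $\sigma>0$ we have $\Omega(A,N)\le e^{\sigma A}z(\sigma)^N$. Taking $\sigma$ slightly above or below $\sigma_0$ shows that the terms with $N/A$ outside any fixed neighbourhood of $1/a_0$ sum to $O(e^{(\sigma_0-c_1)A})$. We remove them with a smooth cutoff in $N/A$ and insert \eqref{micro}.

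The exponent of the summand is $A\psi(N/A)$, with $\psi(x)=x[s(1/x)+\alpha]$. Its maximum is $\psi(1/a_0)=\sigma_0$, where $\psi''=-a_0^3/u$. The $n$th derivative of the summand with respect to $N$ has an $L^1$ norm of relative order $A^{-n/2}$. By Poisson summation the sum therefore equals the integral to all orders, and Laplace's method gives
\beq
\ln\Omega_\lambda(A)\sim\sigma_0A-\frac d2\ln A+\ln\frac{(2a_0/v)^{(d-1)/2}}{\sigma_0\sqrt{2\pi va_0}}+\sum_{n\ge1}\frac{\tilde\omega_n}{A^n},
\label{total}
\eeq
with $v$ evaluated at $a_0$ and constant coefficients $\tilde\omega_n$. This holds for the unsmoothed, constrained count as $A\to\infty$ through all real values. The accumulating poles of \cite{BV09} contribute at no order in $1/A$.

\section{Degeneracy of an Area Eigenvalue}

The staircase is invisible in \eqref{micro} and \eqref{total}, but its largest steps can still be computed. Let $D(A',N)$ count the constrained states with $N$ punctures and area exactly $A'$. Ghosh and Mitra \cite{GMfine} observed that fixing $A'$ imposes one constraint for each class of commensurable $a_l$, and that each such constraint lowers the entropy by a logarithm. We evaluate the total effect.

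Give each unconstrained state of $N$ punctures and area $A'$ the probability $e^{-\sigma A'}/z(\sigma)^N$, with $\sigma=\sigma_a$. For $A-1<A'\le A$ this equals $e^{-Ns(a)}$ up to a bounded factor. For given spins, the constraint can only reduce the number of states. The occupation numbers $n_l$ are multinomial, with means $\bar n_l=N\chi_l(0)e^{-\sigma a_l}/z(\sigma)$. Since $\ln\bar n_l=\ln N-\sigma l+O(\ln(l+1))$, setting $L=\sigma^{-1}\ln N$ gives
\beq
\frac12\sum_{l\le L}\ln\bar n_l=\frac{\ln^2N}{4\sigma}+O(\ln N\ln\ln N).
\label{sumlog}
\eeq

For an upper bound on $D$, call $l$ primitive if it is the smallest positive integer with a given squarefree part of $l(l+2)$. A non-primitive $l$ is a higher solution of a Pell equation. Thus $l+1=T_n(x)\ge x^n$ for some integers $n,x\ge2$, where $T_n$ is the Chebyshev polynomial. There are only $O(\sqrt L)$ such $l\le L$, and omitting them changes \eqref{sumlog} by $O(\ln^{3/2}N)$.

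Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. So $A'$ and the non-primitive $n_l$ determine all the primitive $n_l$. The multinomial law is that of independent Poisson variables of means $\bar n_l$, conditioned on the event $\sum_ln_l=N$, whose probability is at least $c_1N^{-1/2}$. A Poisson variable of mean $\bar n$ takes no value with probability above $\bar n^{-1/2}$. Conditioning on the non-primitive occupation numbers, we find for every $A'$
\beq
{\rm Prob}({\rm area}=A')\le C_1\sqrt N\prod_{l\le L\ {\rm primitive}}\bar n_l^{-1/2}=\exp\Big[-\frac{\ln^2N}{4\sigma}+O(\ln^{3/2}N)\Big].
\label{upper}
\eeq

For a lower bound, call a set of occupation numbers typical if $n_l=0$ for $l>4L$ and $|n_l-\bar n_l|\le(1+\sqrt{\bar n_l})\ln^2N$ for $l\le4L$. The first condition fails with probability at most $\sum_{l>4L}\bar n_l=O(N^{-3}\ln N)$. By Bernstein's inequality the second fails with probability $O(e^{-c_1\ln^2N})$. Hence $o(N^{-2})e^{Ns(a)}$ states with area in $(A-1,A]$ are atypical.

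By \eqref{micro}, that interval contains $(1-e^{-\sigma}+o(1))\,\Omega(A,N)\ge c_1N^{-2}e^{Ns(a)}$ constrained states, so almost all of them are typical. By \eqref{sumlog}, the number of typical sets is at most $\exp[\ln^2N/(4\sigma)+O(\ln N\ln\ln N)]$. Each set has a single area, so some eigenvalue carries at least the reciprocal of this number as its share of the typical states. Together with \eqref{upper} this proves
\beq
\max_{A-1<A'\le A}\ln D(A',N)=Ns(a)-\frac{\ln^2N}{4\sigma_a}+O(\ln^{3/2}N).
\label{deg}
\eeq

The total degeneracy $D(A')=\sum_ND(A',N)$ behaves in the same way. Take $\lambda=1$. For the lower bound use \eqref{deg} with $N=\lfloor A/a_0\rfloor$. For the upper bound use \eqref{upper}, whose proof holds for any $\sigma$, at $\sigma=\sigma_0$ for the $O(A)$ values of $N$ that are not exponentially suppressed. With the BH value $\gamma=\sigma_0/\pi$ and the physical area $A_H=4\pi\gamma l_p^2A$, the result in all three schemes is
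\beq
\max_{A-1<A'\le A}\ln D(A')=\frac{A_H}{4l_p^2}-\frac1{4\pi\gamma}\ln^2\frac{A_H}{l_p^2}+O\Big(\ln^{3/2}\frac{A_H}{l_p^2}\Big).
\label{log2}
\eeq
Dividing by $\Omega_1(A)$, the largest jump of the counting entropy in each unit interval is $\exp[-\ln^2A/(4\sigma_0)+O(\ln^{3/2}A)]$. No continuous function can approximate the entropy on that interval to better than half this amount. In particular, the accuracy of \eqref{total} cannot be improved to an exponentially small error.

\section{Equispaced Spectrum}

Sections II--IV apply equally to the spectrum $a_l=l+1$, with $\sqrt3$ replaced by $2$. There they can be checked in closed form. For the GM and ENP characters the full spin sum is $z=(2\cos\theta-e^{-\sigma})/[2e^\sigma(\cosh\sigma-\cos\theta)]$, so that
\beq
\frac1{1-\lambda z}=\frac{e^\sigma}{\lambda+e^\sigma}\Big[1+\frac{\cosh\sigma-\cosh\eta}{\cosh\eta-\cos\theta}\Big].
\eeq
For GM at any level this gives
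\beq
\Xi=\frac{e^\sigma}{\lambda+e^\sigma}\Big[1+(\cosh\sigma-\cosh\eta)\frac{\coth K\eta}{\sinh\eta}\Big],
\eeq
which has the form \eqref{exact}. At $k=\infty$ and $\eta\to0$,
\beq
\Xi\simeq\frac1{v\eta}\simeq\frac1{\sqrt{2v\,[1-\lambda z(\sigma)]}},\qquad v=\frac{2e^{3\sigma}}{(2e^\sigma-1)(e^\sigma-1)^2},
\eeq
in agreement with the exact equispaced calculation of \cite{LV}. The Gaussian approximation of that paper is smaller by a factor $\sqrt\pi$, because the peak of the integrand is Lorentzian. It therefore gives the right logarithm but not the right constant.

For ENP at $k=\infty$ we have $\langle2\sin^2\theta/(\cosh\eta-\cos\theta)\rangle=2e^{-\eta}$, and so
\beq
\Xi=\frac{e^\sigma}{\lambda+e^\sigma}\big[1+2e^{-\eta}(\cosh\sigma-\cosh\eta)\big]\ \longrightarrow\ b=1+(1-e^{-\sigma})^3
\eeq
as $\eta\to0$. The probability $1/\Xi$ of the empty horizon tends to $1/b>\frac12$ while the mean area diverges, as \eqref{Pn} requires.

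Sections V and VI have no analogue for this spectrum. Here $z$ is periodic in $\tau$, the bound \eqref{Dioph} fails, and the counting entropy keeps jumps of order one. The smoothness expressed by \eqref{total} depends on the arithmetic of the true area spectrum.

\section{Conclusion and outlook}

We have obtained the grand canonical entropy of loop black holes with an error $O(1/N)$, at general chemical potential, in the GM, DL and ENP schemes, and uniformly in the Chern--Simons level. The coefficients $\frac12$ and $0$ of \cite{BV11,LV} are the large-level ends of the crossovers \eqref{U1} and \eqref{SU2}. The vanishing ENP coefficient reflects an ensemble in which a macroscopic horizon is a rare event. For $k\propto A$, that ensemble should therefore not be read as describing a single large black hole.

The microcanonical entropy does not have this defect, and it is smoother than its staircase form suggests. It agrees with a smooth asymptotic series to every order in the inverse area, so a temperature and a chemical potential can be defined from \eqref{micro} to every order as well.

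Some questions remain. We have held the level fixed across the ensemble, and a level that fluctuates with the area would define a different model. For $SU(2)$ our estimates omit the finitely many levels below $k_0$. Finally, the jumps found in Section VI bound from below the distance between the counting entropy and any smooth function, while \eqref{total} bounds it from above only by arbitrary inverse powers of $A$. Closing this gap calls for a version of \eqref{Dioph} in which the number of spins used grows with $\tau$.

\begin{thebibliography}{99}
\bibitem{ABK} A. Ashtekar, J. Baez and K. Krasnov, Adv. Theor. Math. Phys. {\bf 4}, 1 (2000).
\bibitem{DL} M. Domagala and J. Lewandowski, Class. Quant. Grav. {\bf 21}, 5233 (2004).
\bibitem{GM} A. Ghosh and P. Mitra, Phys. Lett. B {\bf 616}, 114 (2005).
\bibitem{ENP} J. Engle, K. Noui and A. Perez, Phys. Rev. Lett. {\bf 105}, 031302 (2010).
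\bibitem{Meissner} K. A. Meissner, Class. Quant. Grav. {\bf 21}, 5245 (2004).
\bibitem{KM} R. K. Kaul and P. Majumdar, Phys. Rev. Lett. {\bf 84}, 5255 (2000); see also R. Basu, R. K. Kaul and P. Majumdar, arXiv:0907.0846.
\bibitem{Krasnov} K. Krasnov, Gen. Rel. Grav. {\bf 30}, 53 (1998).
\bibitem{GP} A. Ghosh and A. Perez, Phys. Rev. Lett. {\bf 107}, 241301 (2011).
\bibitem{BV11} J. F. Barbero G. and E. J. S. Villase\~nor, {\it The thermodynamic limit and black hole entropy in the area ensemble}, arXiv:1106.3179.
\bibitem{LV} K. Lochan and C. Vaz, {\it Statistical analysis of entropy correction from topological defects in Loop Black Holes}, arXiv:1205.3974.
\bibitem{ENPP} J. Engle, K. Noui, A. Perez and D. Pranzetti, JHEP {\bf 1105}, 016 (2011).
\bibitem{MM} A. Majhi and P. Majumdar, arXiv:1301.4553.
\bibitem{Mitra} P. Mitra, Phys. Rev. D {\bf 85}, 104025 (2012).
\bibitem{GM12} A. Ghosh and P. Mitra, {\it Absence of log correction in entropy of large black holes}, arXiv:1206.3411.
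\bibitem{GNP} A. Ghosh, K. Noui and A. Perez, arXiv:1309.4563; O. Asin, J. Ben Achour, M. Geiller, K. Noui and A. Perez, arXiv:1412.5851.
\bibitem{CDF} A. Corichi, J. Diaz-Polo and E. Fernandez-Borja, Phys. Rev. Lett. {\bf 98}, 181301 (2007).
\bibitem{BV09} J. F. Barbero G. and E. J. S. Villase\~nor, Class. Quant. Grav. {\bf 26}, 035017 (2009).
\bibitem{BVstat} J. F. Barbero G. and E. J. S. Villase\~nor, Phys. Rev. D {\bf 83}, 104013 (2011).
\bibitem{CB} X. Cao and A. Barrau, {\it The entropy of large black holes in loop quantum gravity: A combinatorics/analysis approach}, arXiv:1111.1975.
\bibitem{AP} J. Angst and G. Poly, arXiv:1511.08750; see also E. Breuillard, Probab. Theory Relat. Fields {\bf 132}, 39 (2005).
\bibitem{Pell} I. Agullo, J. F. Barbero G., J. Diaz-Polo, E. Fernandez-Borja and E. J. S. Villase\~nor, Phys. Rev. Lett. {\bf 100}, 211301 (2008).
\bibitem{Cassels} J. W. S. Cassels, {\it An Introduction to Diophantine Approximation} (Cambridge University Press, 1957).
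\bibitem{GMfine} A. Ghosh and P. Mitra, {\it Fine-grained state counting for black holes in loop quantum gravity}, arXiv:0809.4170.
\end{thebibliography}

\end{document}
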